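\documentclass[10pt,reqno]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

\title{Universality and rigidity of selection in the $\Lambda$-Wright--Fisher model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask what selection can do in a population with skewed reproduction when the fitness of an individual depends only on its own type. A strategy is a finite set of types with constant fitnesses and mutation rates, and several strategies compete in a $\Lambda$-Wright--Fisher population. We show that there are two regimes, separated at the scale of the Bolthausen--Sznitman coalescent. If $\Lambda([0,\eps])/\eps$ is unbounded, selection is universal: every Feller process on the simplex is a limit of frequency processes of competing strategies. In particular, fixation probabilities can approximate any continuous function, and selective advantage is not transitive. If $\Lambda([0,\eps])/\eps$ is bounded, selection is rigid, however strong it is. Over a short time it only multiplies the frequencies by constants, and it acts on the genealogy by multiplying the odds of the size of each reproductive event by a random factor of mean one. As a consequence we determine, for every $\Lambda$, the extreme short-time coalescence rates that selection can produce.
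\end{abstract}

\end{frontmatter}

\section{Introduction}

The ancestral selection graph of Krone and Neuhauser \cite{KN} describes the ancestry of a population in which every type has a fixed fitness. If single individuals can replace a positive fraction of the population, its pairwise mergers give way to those of a $\Lambda$-coalescent \cite{Pitman,Sagitov}, see \cite{EGT}. These are the standard models of frequency-independent selection. Frequency-dependent selection is treated as a separate phenomenon, and is built into the model through events with several potential parents \cite{GS,CHS,Hummel}.

Gonz\'alez Casanova, Kurt and P\'erez \cite{GKP}, following Gillespie \cite{Gill} and \cite{CGP}, ask how selection should be modelled under skewed reproduction, and whether two very different reproductive strategies, such as those of the cod and the rabbit, can be compared. They describe a strategy by the law of the fraction of the population that a parent replaces. For stochastically ordered laws they construct an ancestral selection graph, and the order tells which strategy has the advantage.

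A strategy is usually more than one offspring law. It is a life cycle, with stages or phenotypes that reproduce at different rates and turn into each other. In a finite population model this means a set of types with constant fitnesses and mutation rates. Without genetic drift such strategies are ranked by the leading eigenvalues of their mean matrices. Drift is known to modify this ranking \cite{Gill,CRMT}, and the effect of selection on drift is classically expressed through reproductive values \cite{Robertson,BE}. Which frequency dynamics and which coalescence rates can arise in this way? How does the answer depend on $\Lambda$?

The goal of this paper is to answer these questions by a sharp dichotomy. Suppose first that $\Lambda([0,\eps])/\eps$ is unbounded. This includes Kingman's coalescent and every coalescent that comes down from infinity. Then \emph{every} Feller process on the simplex is a limit of frequency processes of competing strategies. Thus the processes of \cite{GKP}, and all forms of frequency-dependent selection, are limits of the classical model, and no number attached to a strategy can predict who wins. Suppose instead that $\Lambda([0,\eps])/\eps$ is bounded, as for the Bolthausen--Sznitman coalescent and for all coalescents with dust. Then the description by reproductive values is correct over short times, uniformly over all strategies, and we identify all the merger rates that selection can produce.

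The first result rests on the fact that strategies feel each other through drift. A small clone that escapes extinction can become very large for a moment. Everybody else is then rare, and a second small clone is lost which would otherwise have survived. This gives a switch that depends on the frequencies, and from such switches we build arbitrary dynamics. The statement is in the spirit of Smale's theorem on competing species \cite{Smale}, where, however, the interaction is prescribed at will. We use the approximation of small subpopulations by branching processes, an idea from \cite{BLG3,BBL}, and protection against noise by redundancy, an idea from \cite{vN}. The second result rests on reproductive values that solve a nonlinear backward equation. It can be seen as a robust form of the scale invariance of Neveu's branching process \cite{BLG}.

The paper is organised as follows. Section \ref{s:model} defines the model and states the results. Section \ref{s:small} treats small subpopulations, and Section \ref{s:programs} constructs the switch. Universality and its consequences for fixation are proved in Section \ref{s:univ}, and rigidity in Section \ref{s:rigid}. One approximation argument is deferred to the appendix.

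\section{$\Lambda$-Wright--Fisher model with competing strategies}\label{s:model}

In this section we introduce the model and state the dichotomy. For a finite set $E$, let $\Delta_E$ be the set of probability row vectors on $E$, with vertices $e_v$. We write $\Delta_K$ if $E=\{1,\dots,K\}$, and $\Delta_K^\circ$ for its interior. The $\ell^1$ norm is denoted by $|\cdot|$, and laws on these sets are compared in the Wasserstein distance.

Fix a non-zero finite measure $\Lambda$ on $[0,1)$, of total mass $\|\Lambda\|$. An atom at $1$ is excluded because it would leave a single type alive. Neutral reproduction has the generator
\[
\cN f(x)=\int\sum_{v\in E}x_v\big[f(x+y(e_v-x))-f(x)\big]\frac{\Lambda(dy)}{y^2}.
\]
Here and below, integrands are extended continuously to $y=0$, so that $\Lambda=\delta_0$ gives the Wright--Fisher diffusion. The rate measures of \cite{GKP} correspond to $y^{-2}\Lambda(dy)$.

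Given a generator matrix $Q$ of mutation rates and a fitness vector $s\in\R^E$, put $M=Q+\operatorname{diag}(s)$. Every matrix with non-negative off-diagonal entries has this form. The \emph{$\Lambda$-Wright--Fisher process} $X$ has the generator
\begin{equation}\label{gen}
\cN f(x)+\big\langle xM-\langle x,s\rangle x,\nabla f(x)\big\rangle .
\end{equation}
The martingale problem is well posed and its solution is Feller, see \cite{Hummel}.

We recall the ancestral selection graph \cite{KN,EGT}, which is dual to $X$. Let $|s_v|\le\sigma/2$ for all $v$. Backward in time, lines merge as in the $\Lambda$-coalescent, and each line branches at rate $\sigma$. The lines at time $0$ receive independent types with law $X_0$. Forward in time, types mutate according to $Q$, and at a branching point an incoming line of type $v$ is the true parent with probability $\frac12+s_v/\sigma$. The resulting types of a sample, taken at one or several times, are distributed as independent draws from $X$ at those times.

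\begin{defn}[Strategies and contests]
A \emph{strategy} is a triple $(E,M,\mu)$, where $E$ is a finite set, $M$ is a matrix on $E$ with non-negative off-diagonal entries, and $\mu\in\Delta_E$. The \emph{contest} between strategies $(E_i,M_i,\mu_i)$, $i=1,\dots,K$, started from $x\in\Delta_K$, is the process \eqref{gen} on the disjoint union of the $E_i$, with block diagonal matrix $\bigoplus_iM_i$ and $X_0=\sum_ix_i\mu_i$. Its \emph{frequency process} is $F_t=(X_t(E_i))_{i\le K}$. Strategy $i$ \emph{fixes} if $F_t(i)\to1$.
\end{defn}

There is no mutation between strategies, and no parameter depends on time or on the state of the population. Everything will be decided by
\[
D:=\sup_{0<\eps\le1}\frac{\Lambda([0,\eps])}{\eps}.
\]

\begin{theorem}[Dichotomy]\label{t:main} Let $K\ge2$.
\begin{enumerate}
\item[(i)] Let $D=\infty$, and let $(P_t)$ be any Feller semigroup on $\Delta_K$. There is a sequence of $K$-tuples of strategies whose frequency processes $F^n$ have the following property. For every $m$ and Lebesgue-almost all $(t_1,\dots,t_m)$, the law of $(F^n_{t_1},\dots,F^n_{t_m})$ started from $x$ converges to the corresponding law under $(P_t)$, uniformly for $x$ in compact subsets of $\Delta_K^\circ$.
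\item[(ii)] Let $D<\infty$. There is a constant $C=C(\Lambda,K)$ such that for any $K$ strategies and any $t\in(0,1]$ there exists $a\in(0,\infty)^K$ with
\[
\E_x\bigg|\frac{(a_iF_t(i))_{i\le K}}{\langle a,F_t\rangle}-x\bigg|^2\le C\Big(t+t^2\log^2\min_ix_i\Big),\qquad x\in\Delta_K^\circ .
\]
\end{enumerate}
\end{theorem}

The two conclusions exclude each other. Indeed, for $K=2$ and $x=(\frac12,\frac12)$, part (ii) confines $\log(F_t(1)/F_t(2))$ to an interval of length $2\log3$ with probability $1-O(t)$. Hence a chain that jumps at a high rate to a uniform point of $\Delta_2$ is not a limit of contests.

In the first regime, strategies cannot be compared.

\begin{cor}[Fixation]\label{c:fix} Let $D=\infty$.
\begin{enumerate}
\item[(i)] For every continuous $p:[0,1]\to[0,1]$ there are pairs of strategies for which the fixation probability of the first, as a function of its initial frequency, converges to $p$ locally uniformly on $(0,1)$.
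\item[(ii)] For every $\eps>0$ there are three strategies such that, for each $i$ modulo $3$, strategy $i$ fixes against strategy $i+1$ with probability at least $1-\eps$ from every initial frequency in $[\eps,1-\eps]$.
\end{enumerate}
\end{cor}

We turn to the ancestry. In a population made of one strategy, sample $n$ individuals at time $t$, and let $\Pi^n_t$ be their partition according to their true ancestors at time $0$. For $h>0$ let
\[
J(h,y)=\frac{yh}{1-y+yh},\qquad G(h)=\int\frac{J(h,y)^2}{y^2}\,\Lambda(dy).
\]
Thus $J(h,\cdot)$ multiplies the odds $y/(1-y)$ by $h$. Let $\Lambda^h$ be the image of $y^{-2}J(h,y)^2\Lambda(dy)$ under $J(h,\cdot)$. For a positive random variable $H$, let $\Lambda^H$ be the mixture $\int\Lambda^h\,\P(H\in dh)$, which has mass $\E[G(H)]$.

\begin{theorem}[Short-time genealogies]\label{t:gen} Let $n\ge2$.
\begin{enumerate}
\item[(i)] Let $D<\infty$. For every strategy and every $t\in(0,1]$ there is a positive random variable $H$ with $\E[H]=1$ such that the law of $\Pi^n_t$ differs from that of the $\Lambda^H$-coalescent at time $t$ by $o(t)$ as $t\downarrow0$. The error is uniform over all strategies.
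\item[(ii)] Conversely, for any $\Lambda$ and any finitely supported $H>0$ with $\E[H]=1$, there are strategies, depending on $t$, for which these two laws differ by $o(t)$.
\end{enumerate}
\end{theorem}

Let $c_+(t)$ and $c_-(t)$ be the supremum and the infimum, over all strategies, of the probability that $\Pi^2_t$ has one block. Let $g_+$ and $g_-$ be the values at $1$ of the concave and the convex envelope of $G$ on $(0,\infty)$.

\begin{cor}[Coalescence rates]\label{c:rate}
If $D<\infty$, then $g_+<\infty$ and $c_\pm(t)/t\to g_\pm$ as $t\downarrow0$. If $D=\infty$, then $c_+(t)/t\to\infty$, and $c_-(t)=0$ for every $t>0$.
\end{cor}

\begin{example}
Let $\Lambda$ be the Beta$(2-\alpha,\alpha)$ law. In the variable $z=y/(1-y)$ the measure $y^{-2}\Lambda(dy)$ is a multiple of $z^{-1-\alpha}dz$, so $G(h)=h^\alpha$. The neutral coalescence rate is $1$. The extreme rates under selection are $0$ and $1$ if $\alpha<1$, both equal to $1$ if $\alpha=1$, and $0$ and $\infty$ if $\alpha>1$. So for $\alpha<1$ no selection, however strong, speeds up coalescence to first order in $t$.
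\end{example}

It is noted in \cite{DGP} that biologists widely expect additive selection to shorten genealogies. For two types and $\Lambda=\delta_0$ this was proved for pairwise distances in \cite{Grie}. In a noisy branching random walk, stronger selection can promote diversity \cite{SW}. The explicit two-type fixation probability of \cite{BP} for the Bolthausen--Sznitman case has the fractional linear form that appears in Theorem \ref{t:main}(ii). These works concern particular models, whereas our statements range over all strategies.

\begin{remark}
The strategies in Theorem \ref{t:main}(i) have many types and large rates, and we do not claim that they occur in nature. Their frequencies make brief excursions, which is why we exclude a null set of times. For $D<\infty$ our results concern short times, and we leave open what selection can achieve over long ones.
\end{remark}

\section{Small subpopulations and branching processes}\label{s:small}

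In this section we compare a small part of the population with a continuous-state branching process. For $q>0$ define
\[
\psi(q)=\int(e^{-qy}-1+qy)\frac{\Lambda(dy)}{y^2},\qquad \varphi(q)=\frac{\psi(q)}q,\qquad r(q)=q\varphi'(q).
\]
Note that $\varphi(q)\le\|\Lambda\|q/2$. One may think of $r(q)$ as the strength of drift in a subpopulation of frequency $1/q$.

\begin{lem}\label{l:r}
For all $q>0$ and $a\in\R$ we have $e^{-|a|}\le r(qe^a)/r(q)\le e^{|a|}$. If $D=\infty$, then the following hold.
\begin{enumerate}
\item[(a)] There are $\theta_n\to\infty$ with $r(\theta_n)=\max_{q\le\theta_n}r(q)\to\infty$.
\item[(b)] For each $N>1$ there is $a_N$ such that for every $n$ one can find $\theta\in[\theta_ne^{-a_N},\theta_n]$ and $t\le2N/r(\theta_n)$ with
\[
t\,r(\theta)\le1/N,\qquad t\,(\varphi(\theta_n)-\varphi(\theta))=N .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Differentiation gives $r(q)=q\int k(qy)\Lambda(dy)$, where
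\[
k(z)=\frac{1-(1+z)e^{-z}}{z^2}=\int_0^1be^{-bz}db.
\]
Since $k(z)$ decreases and $z^2k(z)$ increases, $r(q)/q$ decreases and $qr(q)$ increases. This is the first claim. Moreover $k(1)q\Lambda([0,1/q])\le r(q)\le\|\Lambda\|q/2$. So the continuous function $r$ is unbounded if $D=\infty$, and (a) follows.

For (b), put $I(a)=\varphi(\theta_n)-\varphi(\theta_ne^{-a})$, so that $I'(a)=r(\theta_ne^{-a})$. The first claim gives $I(1)\ge r(\theta_n)/2$, and (a) gives $I(a)\le a\,r(\theta_n)$. Choose $a_N>1$ with $e^{(a_N-1)/N^2}>2a_N$. Then $I'>I/N^2$ cannot hold throughout $[1,a_N]$. Take $a$ in this interval with $I'(a)\le I(a)/N^2$, and set $\theta=\theta_ne^{-a}$ and $t=N/I(a)$.
\end{proof}

For $B\subset E$ and $\theta>0$, the \emph{$(B,\theta)$-run} is the process \eqref{gen} without mutation, with fitness $\varphi(\theta)$ on $B$ and $0$ elsewhere. Let $U_t(\lambda)$ solve
\begin{equation}\label{ode}
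\partial_tU=-U\,(\varphi(U)-\varphi(\theta)),\qquad U_0=\lambda>0 .
\end{equation}
As $\varphi$ is strictly increasing, $U_t(\lambda)$ moves monotonically towards $\theta$.

\begin{lem}\label{l:lap}
Consider the $(B,\theta)$-run started from $x$. If $\delta\in(0,1]$ and $\lambda_v\ge\delta\theta$ for $v\in B$, then
\begin{equation}\label{lap}
\Big|\E\big[e^{-\sum_{v\in B}\lambda_vX_t(v)}\big]-e^{-\sum_{v\in B}U_t(\lambda_v)x_v}\Big|\le\frac{5\|\Lambda\|t}{\delta}.
\end{equation}
For $v,v'\notin B$ we have
\begin{equation}\label{frozen}
\E\big[(X_t(v)x_{v'}-X_t(v')x_v)^2\big]\le\|\Lambda\|t .
\end{equation}
\end{lem}

\begin{proof}
For $\lambda\in[0,\infty)^E$ put $w=\langle\lambda,x\rangle$ and $p(y)=\sum_vx_v(1-e^{-y\lambda_v})$. Then
\[
\cN e^{-\langle\lambda,\cdot\rangle}(x)-e^{-w}\sum_vx_v\psi(\lambda_v)
=\int e^{-w}\big[(e^{yw}-1-yw)-p(y)(e^{yw}-1)\big]\frac{\Lambda(dy)}{y^2}.
\]
Since $0\le p(y)\le\min(1,yw)$, both terms in the square bracket lie between $0$ and $\min(e^w,(yw)^2e^{yw})$. The integrand, including the factor $y^{-2}$, is therefore bounded in modulus by $w^2e^{-w/2}\le4$ for $y\le\frac12$, and by $4$ for $y>\frac12$.

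Now let $w_\tau=\sum_{v\in B}U_{t-\tau}(\lambda_v)X_\tau(v)$. By \eqref{gen} and \eqref{ode}, the derivative of $\E[e^{-w_\tau}]$ equals $\E[\varphi(\theta)X_\tau(B)w_\tau e^{-w_\tau}]$ up to an error of at most $4\|\Lambda\|$. We have $X_\tau(B)\le w_\tau/(\delta\theta)$ and $\varphi(\theta)\le\|\Lambda\|\theta/2$. So this expectation is at most $\|\Lambda\|/\delta$, which proves \eqref{lap}.

For \eqref{frozen}, consider the linear function $l(X)=X(v)x_{v'}-X(v')x_v$, which vanishes at $x$. Selection contributes $-2\varphi(\theta)X(B)l^2\le0$ to the generator applied to $l^2$, and $\cN l^2\le\|\Lambda\|$.
\end{proof}

Summing \eqref{frozen} over $v'\notin B$ shows that the masses outside $B$ change by $O(\sqrt t)$, up to the common factor $(1-X_t(B))/(1-x(B))$.

\section{Programs and the emergence of frequency dependence}\label{s:programs}

Our next aim is to build a switch that depends on the frequencies. It is convenient to allow the parameters to vary in time first, and to remove this dependence afterwards.

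\begin{defn}[Program]
Let $E$ be a finite set of \emph{registers}, divided into $K$ classes. Call $M$ \emph{admissible} if it has non-negative off-diagonal entries and is block diagonal with respect to the classes. A \emph{run} lets $X$ evolve according to \eqref{gen} for a fixed time, with a fixed admissible $M$. An \emph{operation} is a map $x\mapsto xO/|xO|$, where $O$ has no zero row and is a limit of matrices $e^M$ with $M$ admissible. A \emph{program} is a finite sequence of runs and operations, the latter taking no time. After its end, $X$ evolves with $M=0$.
\end{defn}

We describe operations by their effect before normalisation. For registers $v\ne v'$ in the same class, we can
\begin{itemize}
\item multiply the mass of $v$ by $c>0$ (take $M$ diagonal);
\item add $c$ times the mass of $v$ to $v'$ (take $M_{vv'}=c$);
\item move the mass of $v$ to $v'$ (take $M_{vv'}=-M_{vv}\to\infty$).
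\end{itemize}
To \emph{discard} a register means to multiply it by a very small number and then move it to another register of its class. As for contests, $F_t$ denotes the vector of class masses, and $X_0=\sum_ix_i\mu_i$ with fixed compositions $\mu_i$.

The following result says that a program can be written into the types. Its proof is deferred to \ref{app}.

\begin{prop}\label{p:clock}
For every program there is a sequence of $K$-tuples of strategies such that, uniformly in $x\in\Delta_K$:
\begin{enumerate}
\item[(a)] the law of $(F^n_{t_1},\dots,F^n_{t_m})$ converges to that of $(F_{t_1},\dots,F_{t_m})$, whenever no operation takes place at $t_1,\dots,t_m$;
\item[(b)] the probability that strategy $i$ fixes converges to the expectation of $F(i)$ at the end of the program.
\end{enumerate}
If the classes are identical copies and all matrices in the program have identical blocks, the $K$ strategies can be taken identical.
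\end{prop}

For the rest of this section and in Section \ref{s:univ} we assume $D=\infty$. Give each class three registers, called \emph{main}, \emph{catalyst} and \emph{bonus}. A program which starts and ends with all the mass in the main registers induces a Feller kernel on $\Delta_K$. We call a Feller kernel on $\Delta_K$ \emph{instantaneous} if it is a uniform limit of kernels of such programs, with durations tending to zero. Uniform limits of instantaneous kernels are instantaneous. So are compositions, because Feller kernels on a compact space are uniformly continuous.

\begin{prop}[The coin]\label{p:coin}
Let $\gamma,\beta\in[0,\infty)^K$. The kernel which replaces $x$ by the normalisation of $((1+\beta_i)x_i)_{i\le K}$ with probability $e^{-\langle\gamma,x\rangle}$, and leaves $x$ unchanged otherwise, is instantaneous.
\end{prop}

\begin{proof}
Let $\zeta$ denote the total mass of the catalysts divided by the total mass of the main registers. All estimates below are uniform in $x\in\Delta_K$.

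\emph{Step 1: the toss.} Let $\eps\in(0,\frac12)$. We construct $Z<\infty$ and a program of duration at most $\eps$ with the following outcome, up to errors of probability $O(\eps)$. The proportions among the main registers end within $\eps$ of $x$. Moreover $\zeta\le\eps$ with probability $e^{-\langle\gamma,x\rangle}$, and $\zeta\in[1/\eps,Z]$ otherwise.

Let $\theta=\theta_n$ be as in Lemma \ref{l:r}(a), and let $B$ be the set of catalysts. In each class $i$, add $\gamma_i/\theta$ times the main register to the catalyst. Perform the $(B,\theta)$-run for time $t=T/r(\theta)$, and then multiply the catalysts by $\theta$.

Put $V=\theta X_t(B)$. For fixed $T$ and $\lambda>0$ we have $t\to0$ as $n\to\infty$, and \eqref{lap} gives
\begin{equation}\label{toss}
\E[e^{-\lambda V}]=\exp\big(-\langle\gamma,x\rangle\,e^{a_t}\big)+o(1),\qquad a_\tau:=\log\frac{U_\tau(\lambda\theta)}{\theta}.
\end{equation}
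By \eqref{ode}, $\partial_\tau a_\tau=-\int_0^{a_\tau}r(\theta e^b)\,db$. Lemma \ref{l:r} yields $\partial_\tau|a_\tau|\le-r(\theta)(1-e^{-|a_\tau|})$. If $\lambda<1$, the maximality of $r(\theta)$ also yields $\partial_\tau|a_\tau|\ge-r(\theta)|a_\tau|$. Hence
\begin{equation}\label{tossb}
e^{|a_t|}-1\le e^{-T}\big(e^{|\log\lambda|}-1\big),\qquad\text{and}\qquad e^{a_t}\le\lambda^{e^{-T}}\ \text{ if }\lambda<1 .
\end{equation}

Letting $\lambda\downarrow0$ in the second bound shows that, for fixed $T$, the variables $V$ are tight as $n\to\infty$. So $X_t(B)\to0$ in probability. By \eqref{frozen} the main registers converge to $x$, and $\zeta-V\to0$ in probability. Tightness also provides $Z$.

By the first bound, we can fix $T$ so that for large $n$ both $\E[e^{-\eps^2\zeta}]$ and $\E[e^{-\zeta/\eps^2}]$ are within $\eps$ of $e^{-\langle\gamma,x\rangle}$. The difference $e^{-\eps^2\zeta}-e^{-\zeta/\eps^2}$ is non-negative, and is at least $e^{-1/2}-e^{-2}$ on $[\eps,1/\eps]$. So this interval has probability $O(\eps)$. Finally,
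\[
\E[e^{-\zeta/\eps^2}]-e^{-1/\eps}\le\P(\zeta\le\eps)\le e^{\eps^3}\E[e^{-\eps^2\zeta}],
\]
which completes the step.

\emph{Step 2: the gate.} Fix $N>1$, put $\eps_N=e^{-a_N-N}$, and take $\theta$ and $t$ from Lemma \ref{l:r}(b). Start with proportions $x$ among the main registers, with empty bonus registers, and with $\zeta\in[0,\eps_N]\cup[1/\eps_N,Z]$. Let $B$ now be the set of bonus registers. In each class add $1/\theta$ times the main register to the bonus register, and perform the $(B,\theta)$-run for time $t$. Let $b_i$ be $\theta$ times the mass of the $i$th bonus register after the run, divided by the total main mass.

We let first $n\to\infty$, with $N$ and $Z$ fixed, so that $t\to0$ and $\theta\to\infty$. Then we let $N\to\infty$. We claim that, in probability, the main proportions tend to $x$, that $b\to x$ if $\zeta\le\eps_N$, and that $b\to0$ if $\zeta\in[1/\eps_N,Z]$. Note that the $i$th bonus register starts the run with frequency $x_i/(\theta(1+\zeta)+1)$.

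Suppose $\zeta\le\eps_N$. For fixed $\lambda>0$, equation \eqref{ode} and Lemma \ref{l:r} give
\[
\Big|\log\frac{U_t(\lambda\theta)}{\lambda\theta}\Big|\le t\,r(\theta)\big(e^{|\log\lambda|}-1\big)\le\frac{e^{|\log\lambda|}}N .
\]
By \eqref{lap}, the Laplace transform of $(\theta X_t(v))_{v\in B}$ converges on $(0,\infty)^K$ to that of the constant $x$. In particular $X_t(B)\to0$, and the claim follows from \eqref{frozen}.

Suppose $\zeta\in[1/\eps_N,Z]$, and put $\lambda=\theta(1+\zeta)$. As long as $U\ge\theta_n$, the function $\log U$ decreases at rate at least $\varphi(\theta_n)-\varphi(\theta)=N/t$. Hence
\[
U_t(\lambda)\le\max(\theta_n,\lambda e^{-N})=\lambda e^{-N},
\]
where we used $\theta_n\le\theta e^{a_N}$. Since $X_0(B)\le1/\lambda$, \eqref{lap} gives
\[
\E[e^{-\lambda X_t(B)}]\ge\exp(-e^{-N})-5\|\Lambda\|t .
\]
So $\lambda X_t(B)\to0$ in probability. Because $Z$ is fixed while $t\to0$, \eqref{frozen} shows that the main proportions tend to $x$ and that the total main mass is $(1+o(1))/(1+\zeta)$. Thus $|b|=\lambda X_t(B)(1+o(1))\to0$, and the claim is proved.

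\emph{Step 3.} Choose $N$ large, and perform the toss with $\eps=\eps_N$, which fixes $Z$. Then perform the gate with $n$ large. In each class $i$, add $\beta_i\theta$ times the bonus register to the main register, and discard the bonus and the catalyst. By Steps 1 and 2, the duration of this program and its distance from the required kernel can be made arbitrarily small.
\end{proof}

\section{Universality and the probability of fixation}\label{s:univ}

In this section we pass from coins to flows, from flows to arbitrary kernels, and from kernels to Markov processes.

\begin{prop}\label{p:flow}
Let $g:\Delta_K\to\R^K$ be Lipschitz and $T>0$. The time-$T$ map of the equation
\begin{equation}\label{rep}
\dot x_i=x_i\big(g_i(x)-\langle x,g(x)\rangle\big)
\end{equation}
is instantaneous.
\end{prop}

\begin{proof}
We may take $T=1$. The functions $e^{-\langle\gamma,x\rangle}$ with $\gamma\in[0,\infty)^K$ span an algebra that contains the constants and separates points. By the Stone--Weierstrass theorem and Gronwall's lemma, it suffices to treat $g(x)=\sum_{j\le m}e^{-\langle\gamma^j,x\rangle}z^j$ with $z^j\in\R^K$. Adding a constant to all coordinates of $z^j$ does not change \eqref{rep}, so we may assume $z^j\ge0$.

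Apply successively the coins with parameters $\gamma^j$ and $\beta=z^j/n$, for $j=1,\dots,m$. The resulting increment is $O(1/n)$, and its mean is $1/n$ times the right-hand side of \eqref{rep}, up to $O(1/n^2)$. Repeat this $n$ times. The martingale part has variance $O(1/n)$, so by Gronwall's lemma the composition converges uniformly to the time-one map.
\end{proof}

\begin{prop}\label{p:kernel}
Let $\mathcal C\subset\Delta_K^\circ$ be compact, let $\kappa$ be a weakly continuous kernel from $\mathcal C$ to $\Delta_K$, and let $\eps>0$. There is a program of duration at most $\eps$, starting and ending in one main register per class, whose kernel is within $\eps$ of $\kappa$ on $\mathcal C$.
\end{prop}

\begin{proof}
By approximation we may assume that $\kappa(x,\cdot)=\sum_{j\le m}p_j(x)\delta_{z^j}$, with $z^j\in\Delta_K^\circ$ and Lipschitz weights $p_j$. Let $I_1(x),\dots,I_m(x)$ be consecutive intervals starting at $0$, of lengths $p_j(x)$, the last one being extended to infinity. The function
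\[
\Phi(x,\xi)=\sum_{j}z^j\,\delta^{-1}\operatorname{Leb}\big([\xi,\xi+\delta]\cap I_j(x)\big)
\]
is Lipschitz and takes values in a compact subset of $\Delta_K^\circ$. If $\delta$ is small and $\xi$ is uniform on a sufficiently fine dyadic grid in $[0,1)$, then the law of $\Phi(x,\xi)$ is uniformly close to $\kappa(x,\cdot)$.

We use $2K+1$ auxiliary classes. Those numbered $i$ and $K+i$ belong to the original class $i$, and the last one belongs to the original class $1$. A program for the auxiliary classes is then also a program for the original ones. Write their masses as $(x,x',x'')\in\R^K\times\R^K\times\R$, up to normalisation.

First use additions to turn $x$ into $(x,x,x_1)$. Coins with $\gamma=(\log2,\dots,\log2)$ are fair. For $k=1,\dots,k_0$, use one to multiply the last coordinate by $\exp(2^{-k})$. This gives $(x,x,x_1e^\xi)$, with $\xi$ uniform on a dyadic grid.

Next apply \eqref{rep} with
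\[
g_{K+i}=\log\Phi_i\Big(\frac x{|x|},\log\frac{x''}{x_1}\Big)-\log\frac{x_i'}{|x|},\qquad i\le K,
\]
and with all other coordinates of $g$ equal to zero. The arguments of $\Phi$ are conserved, and $\log(x'_i/|x|)$ converges monotonically and exponentially fast to $\log\Phi_i$. The relevant trajectories thus stay in a compact subset of the open simplex. We extend $g$ from this set to a Lipschitz function, so that Proposition \ref{p:flow} applies.

After a long flow time, $x'/|x'|$ is close to $\Phi(x,\xi)$. Discard $x$ and $x''$, and move $x'$ to the main registers.
\end{proof}

It remains to protect the state against the neutral reproductive events which occur between two such programs. We do so by storing it twice.

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Fix $T$, $m$ and a compact set $\mathcal C\subset\Delta_K^\circ$. We show that
\begin{equation}\label{goal}
\int_{[0,T]^m}\sup_{x\in\mathcal C}\operatorname{dist}\big(\text{law of }(F_{t_1},\dots,F_{t_m}),\ \text{target law}\big)\,dt_1\cdots dt_m
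\end{equation}
can be made arbitrarily small by a program. By Proposition \ref{p:clock} and dominated convergence, the same then holds for strategies. Our construction makes \eqref{goal} small for any finite number of values of $m$ at once. Letting $T$, $m$ and $\mathcal C$ grow, with summable errors, then proves the theorem.

Take $\delta>0$, a finite set $S\subset\Delta_K^\circ$, and a continuous partition of unity $(\omega_z)_{z\in S}$ on $\Delta_K$, with $\omega_z$ supported close to $z$. Put $p(x,z)=P_\delta\omega_z(x)$. Let $(Z_k)$ be the Markov chain with kernel $p$ and $Z_0=x$, and put $Z(t)=Z_{\lceil t/\delta\rceil}$. By the Feller property, the finite-dimensional laws of $Z(\cdot)$ are uniformly close to the target ones if $\delta$ is small and the partition is fine enough. So we may take $Z(\cdot)$ as our target.

Split each class $i$ into two classes $i$ and $K+i$, and encode $z\in\Delta_K$ as $\hat z=(z/2,z/2)\in\Delta_{2K}$. For $\eta\in(0,\frac12)$ and $z\in S$, let
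\[
\Sigma_z=\{(1-y)\hat z+ye_j:\ 0\le y\le1-\eta,\ j\le2K\}\subset\Delta_{2K}^\circ .
\]
For $w\in\Sigma_z$, the vector $(\min(w_i,w_{K+i}))_{i\le K}$ is a positive multiple of $z$. So the compact sets $\Sigma_z$ are disjoint, and they have disjoint compact neighbourhoods $\mathcal U_z\subset\Delta_{2K}^\circ$.

Let $f_z$ be a smooth function with values in $[0,1]$, equal to $0$ near $\Sigma_z$ and to $1$ outside $\mathcal U_z$. Then
\begin{equation}\label{epseta}
\cN f_z(\hat z)\le\eps_\eta:=\int_{(1-\eta,1)}y^{-2}\Lambda(dy),
\end{equation}
and $\eps_\eta\to0$ as $\eta\to0$. The function $\cN f_z$ is continuous, and the neutral process moves by $O(\sqrt\tau)$ in $L^2$ in time $\tau$. Dynkin's formula therefore gives $h_0>0$ and arbitrarily small neighbourhoods $\mathcal V_z$ of $\hat z$ such that, for $M=0$,
\begin{equation}\label{hold}
\P_w(X_\tau\notin\mathcal U_z)\le(\eps_\eta+\eta)\tau,\qquad w\in\mathcal V_z,\ \tau\le h_0 .
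\end{equation}

Divide time into slots of length $h\le h_0$, where $\delta/h$ is an integer. Each slot begins with a program of duration at most $\eta h$, and is completed by a neutral run. We take these programs from Proposition \ref{p:kernel}, applied to $2K$ classes, so that with an error probability of at most $\eta h$ each:
\begin{itemize}
\item in the first slot, $x\in\mathcal C$ is split into $\hat x$ and sent into $\mathcal V_{z}$ with probability $p(x,z)$;
\item at later multiples of $\delta$, each point of $\mathcal U_z$ is sent into $\mathcal V_{z'}$ with probability $p(z,z')$;
\item in all other slots, each point of $\mathcal U_z$ is sent into $\mathcal V_z$.
\end{itemize}
The prescribed kernels are continuous because the $\mathcal U_z$ are disjoint and compact.

By \eqref{hold}, we can couple the program with $Z(\cdot)$ so that, with probability at least $1-(T+\delta)(\eps_\eta+2\eta)$, each neutral run that begins before $T$ starts in $\mathcal V_z$, where $z$ is the value of $Z(\cdot)$ during that slot. At any given time in a neutral run, $F$ is then close to $Z(\cdot)$ with high probability, provided that $h$ and the $\mathcal V_z$ are small. The remaining times have measure at most $\eta(T+\delta)$. Taking $\eta$ small makes \eqref{goal} small.
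\end{proof}

\begin{remark}\label{r:time}
Given $t>0$, we may choose $\delta$ and $h$ so that $t$ is the midpoint of a slot. The law of $F_t$ then converges for this particular $t$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{c:fix}]
For (i), apply Proposition \ref{p:kernel} to the deterministic map $(x,1-x)\mapsto(p(x),1-p(x))$, and then Proposition \ref{p:clock}(b).

For (ii), take $K=3$ and $g_i(x)=x_{i+1}$ in Proposition \ref{p:flow}, which holds on the closed simplex. On the edge spanned by $e_i$ and $e_{i+1}$, equation \eqref{rep} reads $\dot x_i=x_i(1-x_i)^2$. For large $T$ the flow therefore maps $x_i\ge\eps$ to $x_i\ge1-\eps/2$. Proposition \ref{p:clock}(b) completes the proof.
\end{proof}

\section{Reproductive values and rigidity}\label{s:rigid}

In this section we treat the case $D<\infty$, in which $\Lambda(\{0\})=0$. Events with $y>1-\eta$ occur at the finite rate $\eps_\eta$ of \eqref{epseta}. Removing them changes the process up to time $t$ with probability at most $\eps_\eta t$. We therefore assume for now that $\Lambda$ is carried by $[0,1-\eta]$. Constants $C$ depend only on $\Lambda$, $\eta$ and $K$, and never on the strategies.

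Put $L(h,y)=-\log(1-J(h,y))$, so that $J\le L\le\log(1+hy/\eta)$. Every non-increasing $f\ge0$ satisfies $\int f\,d\Lambda\le D\int_0^\infty f(y)\,dy$. Applying this to $f(y)=y^{-2}\log^2(1+hy/\eta)$ gives
\begin{equation}\label{key}
G(h)\le\int L(h,y)^2\frac{\Lambda(dy)}{y^2}\le Ch .
\end{equation}
This is the only place where $D<\infty$ is used. Define
\[
\chi(h)=\int\frac{h-1}{1-y+yh}\,\Lambda(dy)=\frac1h\int\big(yh-J(h,y)\big)\frac{\Lambda(dy)}{y^2}.
\]
This function is smooth and increasing on $[0,\infty)$, and $h\chi'(h)=G(h)/h$. By \eqref{key},
\begin{equation}\label{lip}
|\chi(h)-\chi(h')|\le C\,|\log(h/h')| .
\end{equation}

Consider a contest between $K\ge2$ strategies, and let $x_*$ be the barycentre of $\Delta_K$. Set
\[
R_\tau=\exp\int_0^\tau\langle X_b,s\rangle\,db,\qquad \bar R_\tau=\exp\E_{x_*}[\log R_\tau].
\]
By \eqref{gen}, mutation and selection give $R_\tau X_\tau$ the linear drift $R_\tau X_\tau M$.

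For $t\le1$ and $a\in(0,\infty)^K$, define the \emph{reproductive values} $u_\tau(v)$, $\tau\in[0,t]$, by
\begin{equation}\label{back}
-\partial_\tau u_\tau(v)=(Mu_\tau)(v)-u_\tau(v)\,\chi\big(u_\tau(v)\bar R_\tau\big),\qquad u_t=a_i\ \text{on }E_i .
\end{equation}
Since $\chi$ is bounded below and $M$ has non-negative off-diagonal entries, this equation has a unique solution, which is positive. Its restriction to $E_i$ depends only on $a_i$, and does so continuously. It tends to $0$ as $a_i\to0$. It tends to $\infty$ as $a_i\to\infty$, because $\chi$ grows at most logarithmically. Hence $\langle\mu_i,u_0\rangle$ takes every positive value as $a_i$ varies.

Define
\[
W_\tau=R_\tau\langle X_\tau,u_\tau\rangle,\qquad h_v=\frac{R_\tau u_\tau(v)}{W_\tau},\qquad \xi_\tau(i)=\sum_{v\in E_i}X_\tau(v)h_v .
\]
We have $\sum_vX_\tau(v)h_v=1$, so $\xi_\tau\in\Delta_K$. We write $i(v)$ for the strategy to which $v$ belongs, and $\Gamma_\tau=|\log(W_\tau\bar R_\tau/R_\tau)|$.

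\begin{lem}\label{l:char}
The process $\log W$ has drift bounded by $C(1+\Gamma_\tau)$, and the process $\xi$ has drift bounded by $C\,\Gamma_\tau$. The martingale parts of both have predictable quadratic variation growing at rate at most $C$. An event of size $y$ with parent of type $v$ moves $\xi$ to $\xi+J(h_v,y)(e_{i(v)}-\xi)$.
\end{lem}

\begin{proof}
Both processes are smooth bounded functions of $(\tau,X_\tau,R_\tau)$. Abbreviate $X_v=X_\tau(v)$, $J_v=J(h_v,y)$ and $L_v=L(h_v,y)$. By \eqref{back}, mutation, selection and the time derivative of $u$ together give the part of $W$ carried by $E_i$ the drift
\[
W\sum_{v\in E_i}X_vh_v\,\chi(u_\tau(v)\bar R_\tau).
\]
An event of size $y$ with parent of type $v$ multiplies $W$ by $1-y+yh_v=(1-y)e^{L_v}$, and moves $\xi$ as stated.

Put $q_v=\chi(u_\tau(v)\bar R_\tau)-\chi(h_v)$. Then $|q_v|\le C\,\Gamma_\tau$ by \eqref{lip}. We use $\sum_vX_vh_v=1$, $\sum_vX_vh_v(e_{i(v)}-\xi)=0$ and the second formula for $\chi$. The drift of $\xi$ is then
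\[
\sum_vX_vh_vq_v\,(e_{i(v)}-\xi),
\]
and the drift of $\log W$ is
\[
\sum_vX_vh_vq_v+\int\Big[\sum_vX_v(L_v-J_v)+y+\log(1-y)\Big]\frac{\Lambda(dy)}{y^2}.
\]
We have $0\le L_v-J_v\le L_v^2/2$ and $|y+\log(1-y)|\le Cy^2$. By \eqref{key}, the last integral is bounded by $C(1+\sum_vX_vh_v)=2C$. The rates of the quadratic variations are bounded by a constant times $\sum_vX_v\int(L_v^2+\log^2(1-y))y^{-2}\Lambda(dy)$, which is bounded for the same reason.
\end{proof}

The size of $M$ has disappeared from these bounds. What is left is to show that $R$ stays close to the deterministic function $\bar R$.

\begin{lem}\label{l:conc}
Choose $a$ so that $\langle\mu_i,u_0\rangle=1$ for all $i$. For $x\in\Delta_K^\circ$ put $\ell=-\log\min_ix_i$. Then, for $\tau\le t$,
\[
\E_x[\Gamma_\tau^2]\le C\ell^2,\qquad \E_x|\xi_\tau-x|^2\le C(\tau+\tau^2\ell^2).
\]
\end{lem}

\begin{proof}
Let $m_x(\tau)=\E_x[\log^2(R_\tau/\bar R_\tau)]$. For any terminal time $t\le1$ and any terminal vector, Lemma \ref{l:char} and Gronwall's lemma give
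\begin{equation}\label{gron}
\E_x[\log^2W_\tau]\le C\Big(\log^2W_0+t+\int_0^tm_x(b)\,db\Big),\qquad\tau\le t .
\end{equation}

We first apply this with a terminal vector $(\bar a,\dots,\bar a)$, where $\bar a=\bar a(t)$ is chosen so that $W_0=1$ when the contest starts from $x_*$. Then $W_t=\bar aR_t$. By the definition of $\bar R$,
\[
m_{x_*}(t)+\log^2(\bar a\bar R_t)=\E_{x_*}[\log^2W_t]\le C\Big(t+\int_0^tm_{x_*}(b)\,db\Big).
\]
This holds for all $t\le1$, so by Gronwall's lemma both terms on the left are at most $C$.

If the contest starts from $x$, the same terminal vector gives $K\min_ix_i\le W_0\le K$, and hence $|\log W_0|\le\ell$. Using $\ell\ge\log2$ and \eqref{gron}, we obtain
\[
m_x(t)\le2\,\E_x[\log^2W_t]+2\log^2(\bar a\bar R_t)\le C\Big(\ell^2+\int_0^tm_x(b)\,db\Big).
\]
Therefore $m_x\le C\ell^2$ on $[0,1]$.

Now take $a$ as in the statement. Then $W_0=1$ and $\xi_0=x$ for every $x$. The first bound follows from \eqref{gron} and the bound on $m_x$. The second follows from the first and Lemma \ref{l:char}.
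\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Remove the events with $y>\frac12$, at a cost of $Ct$. Since $\xi_t(i)=a_iF_t(i)/\langle a,F_t\rangle$, the claim is Lemma \ref{l:conc} with $\tau=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
Give the individuals at time $0$ independent uniform labels in $\{1,\dots,n\}$, which are inherited and have no effect on fitness. The labelled population is the contest between $n$ copies of the strategy, started from $x_*$.

The law of the partition of the sample by labels is given by expectations of symmetric polynomials in $F_t$. It is obtained from the law of $\Pi^n_t$ by labelling the blocks independently. This is a linear map which is triangular with respect to refinement and has a positive diagonal, so it is invertible. Hence $\P(\Pi^n_t=\rho)=\E[f_\rho(F_t)]$ for symmetric polynomials $f_\rho$ that depend neither on the strategy nor on $\Lambda$.

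Let $\cN^H$ be the neutral generator with measure $\Lambda^H$. In the neutral model with this measure, $\E[f(F_t)]=f(x_*)+t\,\cN^Hf(x_*)+O(\|\Lambda^H\|^2t^2)$. In (i), the mass $\|\Lambda^H\|$ is bounded uniformly in $H$, by \eqref{key} and $J\le1$. So in both parts it suffices to prove, for symmetric polynomials $f$, that
\begin{equation}\label{first}
\E_{x_*}[f(F_t)]=f(x_*)+t\,\cN^Hf(x_*)+o(t).
\end{equation}
By symmetry, the derivatives of $f$ along the simplex vanish at $x_*$.

(i) Assume first that $\Lambda$ is carried by $[0,1-\eta]$. The strategies are identical, so in Lemma \ref{l:conc} we can take $a_1=\dots=a_n$, and then $\xi_t=F_t$. By Lemma \ref{l:char}, the drift of $f(\xi_\tau)$ is the sum of a term bounded by $C|\xi_\tau-x_*|\,\Gamma_\tau$ and of
\[
\sum_vX_v\int\big[f(\xi+J_v(e_{i(v)}-\xi))-f(\xi)-J_v\langle\nabla f(\xi),e_{i(v)}-\xi\rangle\big]\frac{\Lambda(dy)}{y^2}.
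\]
Here the constants may also depend on $f$. The square bracket is $J_v^2$ times a uniformly Lipschitz function of $\xi$. By \eqref{key}, replacing $\xi$ by $x_*$ changes the sum by at most $C|\xi_\tau-x_*|$. At $\xi=x_*$ the bracket does not depend on $i(v)$, and the sum equals $\sum_vX_v\,\cN^{h_v}f(x_*)$.

By Lemma \ref{l:conc} and the Cauchy--Schwarz inequality, both errors have expectation $O(\sqrt\tau)$. This gives \eqref{first}, with error $O(t^{3/2})$, when $H$ has the law
\[
\frac1t\int_0^t\E_{x_*}\Big[\sum_vX_\tau(v)\,\delta_{h_v}\Big]d\tau ,
\]
whose mean is one. For general $\Lambda$, restoring the events with $y>1-\eta$ changes both sides of \eqref{first} by $O(\eps_\eta t)$, with a constant that depends only on $f$. We conclude by letting $\eta\to0$ sufficiently slowly as $t\to0$.

(ii) Let $H$ take the values $h_v$ with probabilities $\mu(v)$. Give each of $n$ classes one register for each $v$, with initial composition $\mu$. Consider the program which runs neutrally for time $t-t^2$ and then multiplies each register $v$ by $h_v$.

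Just after this operation, the class frequencies are $\xi(X_{t-t^2})$, where $\xi(X)(i)$ is the share of class $i$ in $\sum_vX(v)h_v$, the sum running over all registers. This is a smooth function of $X$. As in (i), an event with parent $v$ moves $\xi$ by $J(h_v,y)(e_{i(v)}-\xi)$. Hence $\cN(f\circ\xi)(X_0)=\cN^Hf(x_*)$, where an atom at $0$ is covered by continuity of the integrands. The remaining time $t^2$ contributes $O(t^2)$. So \eqref{first} holds for the program. By Proposition \ref{p:clock}(a), it also holds for $n$ copies of a suitable strategy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:rate}]
Two lines of the $\Lambda^H$-coalescent merge at rate $\E[G(H)]$. If $\E[H]=1$, this rate lies in $[g_-,g_+]$, and both ends are approached by finitely supported $H$. If $D<\infty$, then $G(h)\le C(1+h)$ by \eqref{key} and $J\le1$. So $g_+<\infty$, and the first claim follows from Theorem \ref{t:gen}.

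Let $D=\infty$. For $h\ge1$ we have $G(h)\ge h^2\Lambda([0,1/h])/4$. Taking $H=h$ with probability $1/(2h)$ shows that $g_+=\infty$, and Theorem \ref{t:gen}(ii) gives $c_+(t)/t\to\infty$.

Finally, apply Theorem \ref{t:main}(i) and Remark \ref{r:time} to the constant process on $\Delta_K$, started from $x_*$. Regard the $K$ strategies together as one strategy. Two individuals with a common ancestor belong to the same class, which has probability $\E[\sum_iF_t(i)^2]\to1/K$. As $K$ is arbitrary, $c_-(t)=0$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{p:clock}}\label{app}

\emph{Removing the operations.} Approximate the matrix $O$ of an operation by $e^M$, and replace the operation by a run with matrix $M/\tau$ and duration $\tau$. After rescaling time, this is the process \eqref{gen} with parameters $\tau\Lambda$ and $M$, run for time one. Its drift is Lipschitz, and its martingale part has second moment $O(\tau)$. By Gronwall's lemma it converges uniformly to $x\mapsto xe^M/|xe^M|$ as $\tau\to0$.

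All kernels involved are jointly continuous in time and in the initial state. So the joint laws at times where no operation takes place converge uniformly in $x$, and so does the law at the end of the program. We may thus assume that the program is a piecewise constant admissible matrix $M(t)$, which vanishes for $t\ge T$.

\emph{The clock.} Take the type set $E\times\{0,\dots,n\}$, and start with second coordinate $0$. This coordinate increases by one at rate $n/T$ until it reaches $n$. In addition, type $(v,k)$ has the fitness and the mutation rates of $v$ under $M(kT/n)$. These parameters are constant in time, so the classes are strategies. They are identical if the blocks of the program are.

Fix $\sigma$ with $|s_v(t)|\le\sigma/2$ for all $v$ and $t$. Construct the program and the strategies on the same ancestral selection graph, with branching rate $\sigma$. Use the same uniform variables at the branching points, and the same Poisson marks for potential mutations of the first coordinate. None of these objects depends on $n$. Ticks of the clock are added independently along the lines.

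Consider a sample of bounded size, taken at times in a bounded interval. Its graph is dominated by finitely many Yule trees. So its expected length is bounded, and the number of its paths is tight. Two consequences follow. First, the probability that a mark or a branching point lies within $\delta$ of a discontinuity of $M(\cdot)$ is $O(\delta)$. Second, by the law of large numbers, with probability tending to one the reading $kT/n$ along every path stays within $\delta$ of $\min(t,T)$, and $k=n$ at all times $t\ge T+\delta$.

Outside these exceptional events, the two constructions give the same first coordinate to every line. Hence all joint moments of the frequencies converge, uniformly in $x$ and locally uniformly in the times. A diagonal choice of $M$, $\tau$ and $n$ proves (a).

\emph{Fixation.} Let $m(t)$ be the expected mass of the types with $k<n$. We have just seen that $m(T+1)\to0$, uniformly in $x$. Put $a=2T(\sigma+1)$ and $g(v,k)=e^{-ak/n}1_{\{k<n\}}$. For $n\ge a$, the clock decreases $\E\langle X_t,g\rangle$ at relative rate at least $\sigma+1$, while selection increases it at relative rate at most $\sigma$. Therefore
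\[
m(t)\le e^{a}\,e^{-(t-T-1)}\,m(T+1),\qquad t\ge T+1 .
\]

Types with $k=n$ have fitness zero. So the drift of $F^n(i)$ is bounded by $\sigma$ times the mass of the types with $k<n$. It follows that $F^n_t(i)$ converges almost surely as $t\to\infty$, and that the mean of its limit differs from $\E[F^n_{T+1}(i)]$ by $o(1)$.

The martingale part of $F^n(i)$ is bounded in $L^2$, and its predictable quadratic variation is $\|\Lambda\|\int F^n_t(i)(1-F^n_t(i))\,dt$. So the limit is $0$ or $1$, and its mean is the probability of fixation. Finally, $\E[F^n_{T+1}(i)]\to\E[F_{T+1}(i)]$ by (a), and $F(i)$ is a martingale after the end of the program. This proves (b). \qed

\end{document}
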